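# Unitarity of massive Ramond modules of minimal W-algebras from one Fock space inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac, Möseneder Frajria and Papi proved that the non-extremal Ramond twisted highest weight modules $L(\mu,\ell)$ of a unitary minimal $W$-algebra are unitary for all $\ell\ge A^R(k,\mu)$. We give a direct and uniform proof. Bessel's inequality shows that the free field modules are irreducible on the whole relevant interval, and unitarity follows by continuity. The proof uses no spectral flow, no result on the Neveu–Schwarz sector, no property of the quantum reduction functor and no determinant formula.

## 1. Introduction

**Known results.** Let $k$ be in the unitary range and let $\mu$ be a weight that is not Ramond extremal. In [KMP2] it is shown that unitarity of $L(\mu,\ell)$ requires $\ell\ge A^R(k,\mu)$, and that free fields give unitarity above a second bound $B$. The two bounds agree for $spo(2|2r+1)$ and $G(3)$. For the other algebras there is in general a gap, which [KMP2] fills assuming a conjecture on twisted quantum reduction.

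The only unconditional proof I know is [KMP3, Theorem 5.5]. It constructs a spectral flow functor, matches the bounds of the two sectors family by family, and treats one positive system of $F(4)$ separately. It then invokes the Neveu–Schwarz theorem [KMP1, Theorem 11.1]. That theorem rests on an irreducibility result for affine Lie superalgebras and on Arakawa's theorem on quantum reduction [A].

As reported in [KMP3], H. Li identified the functor with the spectral flow of [Li]. This shortens the first step but leaves the others. The recent criterion of [KMP4] gives unitarity of the vertex algebra itself, not of these modules.

**What is new.** We prove the full theorem inside the Ramond sector. The new ingredient is Proposition 3. A singular vector in a free field module is killed by the operator $\sum_p\psi_p^*G_p$, where $p$ runs over the positive modes. On leading terms, the real part of this operator is positive. Hence the only singular vectors are the multiples of the vacuum. As a by-product, the modules inside the gap are identified with free field modules.

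Besides root data and the standard formalism of highest weight modules, we use two results:

- the Kac–Wakimoto free field formulas, stated in (4) below;
- unitarity of integrable highest weight modules of affine Lie algebras [K, Theorem 11.7].

The operator above is a fermionic analogue of $\sum_{n>0}a_{-n}L_n$, which relates Virasoro singular vectors to the Calogero–Sutherland model [AMOS]. The continuity argument is the classical one for complementary series, and is also used in [KMP1]. The range $\ell\ge B$ is handled as in [KMP2]. Extremal modules, the subject of a separate statement in [KMP3], are not considered here.

## 2. Setting and statement

Let $\mathfrak g$ be one of $psl(2|2)$, $spo(2|m)$ with $m\ge3$, $D(2,1;\alpha)$ with $\alpha\in\mathbb Q_{>0}$, $F(4)$ or $G(3)$. We regard $spo(2|4)$ as $D(2,1;1)$. The minimal $sl_2$-triple $e,x,f$, with $[e,f]=x$ and $(x|x)=\frac12$, gives the grading
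$$\mathfrak g=\mathbb Cf\oplus\mathfrak g_{-1/2}\oplus(\mathbb Cx\oplus\mathfrak k)\oplus U\oplus\mathbb Ce,\qquad \mathfrak k=\mathfrak g^\natural,\quad U=\mathfrak g_{1/2}.$$
Let $k$ be in the unitary range of [KMP1], and put
$$\kappa=-(k+h^\vee)>0,\qquad q=-(k+1).$$

We use the symmetric forms $(y,y')=-(y|y')$ on $\mathfrak k$ and $(u,u')=(f|[u,u'])$ on $U$. The first identifies a Cartan subalgebra $\mathfrak h\subset\mathfrak k$ with its dual.

Let $\phi$ be the almost compact involution of [KMP1]. It fixes $e,x,f$, is compact on $\mathfrak k$, and satisfies $(e|[\phi v,v])>0$ for $0\ne v\in\mathfrak g_{-1/2}$. For $u\in U$ put $\bar u=-\phi(u)$. If $v=[f,u]\neq0$, then $(\bar u,u)=2(e|[\phi v,v])>0$.

Fix an orthonormal basis $u_i=\bar u_i$ of $U$. For an operator $y$ on $U$ write $y_{ij}=(u_i,yu_j)$. The letter $t$ runs over an orthonormal basis of $\sqrt{-1}\,\mathfrak k^\phi$ adapted to the simple ideals of $\mathfrak k$. The matrices $(t_{ij})$ are antisymmetric and purely imaginary.

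The algebra $W=W^k_{\min}(\mathfrak g)$ is generated by $L$, by $J(y)=J^{\{y\}}$ for $y\in\mathfrak k$, and by $G(u)=-G^{\{[f,u]\}}$ for $u\in U$. On a Ramond twisted module all their modes are indexed by $\mathbb Z$. Such a module is *unitary* if it has a positive definite Hermitian form for which
$$L_n^*=L_{-n},\qquad J(t)_n^*=J(t)_{-n},\qquad G(u)_n^*=-G(\bar u)_{-n}.\tag{1}$$

A generic real element of $\mathfrak h$ orders the weights. It gives decompositions $\mathfrak k=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ and $U=U_-\oplus U_0\oplus U_+$. The zero weight space $U_0$ is a line for $spo(2|2r+1)$ and $G(3)$, and is zero otherwise. Let $\rho$ and $\rho_R$ be the half-sums of the weights of $\mathfrak n_+$ and of $U_+$. Let $\eta_0$ be the smallest weight of $U_0\oplus U_+$.

A vector is *singular* if it is killed by all $L_n,J(y)_n,G(u)_n$ with $n>0$, by $J(\mathfrak n_+)_0$ and by $G(U_+)_0$. Let $L(\mu,\ell)$ be the irreducible module generated by a singular vector of weight $\mu$ and $L_0$-eigenvalue $\ell$. For real $\mu$ and $\ell$ it has a nondegenerate Hermitian form satisfying (1), in which this vector has norm $1$.

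Let $\theta_i$ be the highest roots of the simple ideals of $\mathfrak k$. Let $M_i(k)$ be the levels of the currents $J$, and let $\chi_i$ be the shifts in [KMP1, Table 2]. By definition, $\mu$ is *not Ramond extremal* if
$$\lambda:=\mu-\rho_R\ \text{ is dominant integral and }\ \lambda(\theta_i^\vee)\le M_i(k)+\chi_i\ \text{ for all }i.\tag{2}$$
We assume (2) throughout. Put
$$\ell(s)=\frac{(\lambda,\lambda+2\rho)}{2\kappa}+\frac{\dim U}{16}+\frac{q^2-4s^2}{4\kappa},\qquad
\sigma=\begin{cases}(\lambda+2\rho_R,\eta_0)-\frac12&\text{if }U_0=0,\\ 0&\text{if }U_0\ne0.\end{cases}$$

**Theorem.** *Let $k$ be in the unitary range, let $\mu$ be not Ramond extremal, and let $\ell\in\mathbb R$. Then $L(\mu,\ell)$ is unitary if and only if $\ell\ge\ell(\sigma)$. The number $\ell(\sigma)$ is the bound $A^R(k,\mu)$ of [KMP2, KMP3].*

### Two finite-dimensional lemmas

Invariance of $(\cdot|\cdot)$ gives
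$$[u_j,u_l]=2\delta_{jl}\,e,\qquad [[f,u_i],u_j]=-\delta_{ij}\,x+\sum_t t_{ij}\,t.\tag{3}$$

**Lemma 1.** *The real tensor $\omega_{ijlm}=\sum_t t_{ij}t_{lm}+\frac12(\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl})$ is alternating.*

*Proof.* It is antisymmetric in $i,j$ and in $l,m$. For $v=[f,u_i]$, the Jacobi identity gives
$$[[v,u_j],u_l]+[[v,u_l],u_j]=[v,[u_j,u_l]]=-\delta_{jl}u_i.$$
By (3), the coefficient of $u_m$ in this identity reads $\omega_{ijlm}+\omega_{iljm}=0$. ∎

When $U_0=0$, the root data are as follows [KMP1, Table 1]. The $\epsilon_i$ are orthogonal, and the two signs of $\eta_0$ correspond to the two choices of $U_+$ for a given $\mathfrak n_+$.
$$\begin{array}{c|c|c|c|c}
\mathfrak g&\text{weights of }U&(\epsilon_i,\epsilon_i)&\theta_i&\eta_0\\ \hline
psl(2|2)&\pm\epsilon_1\ \text{(twice)}&\frac12&2\epsilon_1&\epsilon_1\\
spo(2|2r),\ r\ge3&\pm\epsilon_1,\dots,\pm\epsilon_r&\frac12&\epsilon_1+\epsilon_2&\pm\epsilon_r\\
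D(2,1;\alpha)&\pm\epsilon_1\pm\epsilon_2&\frac1{2(1+\alpha)},\ \frac\alpha{2(1+\alpha)}&2\epsilon_1,\ 2\epsilon_2&\pm(\epsilon_1-\epsilon_2)\\
F(4)&\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)&\frac23&\epsilon_1+\epsilon_2&\pm\frac12(\epsilon_1-\epsilon_2-\epsilon_3)
\end{array}$$
In all these cases $M_i(k)+\chi_i=-2k/(\theta_i,\theta_i)-2$. Let $\xi$ be the highest weight of $U$. We read two facts from the table.

- **(F1)** Every weight of $U_+$ lies between $\eta_0$ and $\xi$ in the root order, $\xi+\eta_0$ is a root of $\mathfrak k$, and $(\eta_0,\eta_0)=\frac12$.
- **(F2)** The nonzero eigenvalues of $\theta_i^\vee$ on $U$ are $1,1,-1,-1$, and $(\theta_i,\theta_i)\le2$.

Let $\varepsilon$ be the operator equal to $\pm1$ on $U_\pm$. For a weight $\eta$ of $U_\pm$ put
$$d(\eta)=(\lambda+2\rho_R,\eta)\mp\tfrac12 .$$
Then $d(-\eta)=-d(\eta)$ and $d(\eta_0)=\sigma$. Call a pair $(\eta,n)$ *positive* if $n>0$, or if $n=0$ and $\eta>0$.

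**Lemma 2.** *Let $U_0=0$.*

*(a) The matrices $(t_{ij})$ are pairwise orthogonal, and $\sum_{i,j}|t_{ij}|^2\le2$.*

*(b) If $\sigma\ge0$, then $qn+d(\eta)\ge\sigma$ for every positive pair $(\eta,n)$.*

*Proof.* (a) The trace form of $U$ is invariant. So distinct simple ideals are orthogonal for it, and on each ideal it is a multiple of $(\cdot,\cdot)$. Evaluating at $\theta_i^\vee$ and using (F2) shows that the multiple is $(\theta_i,\theta_i)\le2$.

(b) The weight $2\rho_R$ is dominant, because $\mathfrak n_+$ kills the line $\Lambda^{\rm top}U_+\subset\Lambda U$. So (F1) gives $\sigma\le d(\eta)\le d(\xi)$ for $\eta>0$. This settles $n=0$.

By (2) and (F2), $(\lambda+2\rho_R,\theta_i)\le-k=q+1$. Since $\xi+\eta_0$ is a root,
$$0\le d(\xi)+\sigma=(\lambda+2\rho_R,\xi+\eta_0)-1\le q .$$
Hence $qn+d(\eta)\ge q-d(\xi)\ge\sigma$ for all $n\ge1$ and all $\eta$. ∎

## 3. The free field modules

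Consider three independent sets of fields:

- a boson $x$ with $[x_m,x_n]=-\frac\kappa2m\,\delta_{m+n,0}$;
- affine currents $I(y)$, $y\in\mathfrak k$, of levels $M_i(k)+\chi_i$;
- fermions $\psi(u)$, $u\in U$, with $\{\psi(u)_m,\psi(u')_n\}=(u,u')\,\delta_{m+n,0}$.

Write $\psi_i=\psi(u_i)$. By [KW, Theorem 5.2], the following formulas define a homomorphism from $W$ to the vertex algebra of these fields:
$$\begin{aligned}
J(y)&=I(y)+Q(y),\qquad Q(y)=\tfrac12\sum_{i,j}y_{ij}\psi_i\psi_j,\\
G(u_i)&=x\psi_i-q\,\partial\psi_i-\sum_{t,j}t_{ij}I(t)\psi_j-\tfrac13\sum_{j,l,m}\omega_{ijlm}\psi_j\psi_l\psi_m,\\
L&=-\tfrac1\kappa:\!xx\!:+\tfrac q\kappa\,\partial x+\tfrac1{2\kappa}\sum_t:\!I(t)I(t)\!:+\tfrac12\sum_i:\!(\partial\psi_i)\psi_i\!:.
\end{aligned}\tag{4}$$
In [KW] the second line is written
$$G^{\{v\}}=\sum_j[v,u_j]\psi_j-(k+1)\sum_j(v|u_j)\partial\psi_j+\tfrac13\sum_{j,l}:\!\psi_j\psi_l\psi([u_l,[u_j,v]])\!:,$$
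and substituting (3) gives our form. The fermions in each monomial of $Q$ and $G$ have distinct indices, so these monomials need no ordering prescription in the Ramond sector.

For $s\in\mathbb C$, formulas (4) make
$$N(s)=\Pi\otimes V\otimes F$$
a Ramond twisted $W$-module. The factors, each with a positive definite inner product, are as follows.

- $\Pi=\mathbb C[x_{-1},x_{-2},\dots]$, with $x_0=s-\frac q2$ and $x_n^*=-x_{-n}$ for $n\ne0$. Positivity holds because $\kappa>0$.
- $V$ is the integrable module with highest weight vector $v_\lambda$, and $I(t)_n^*=I(t)_{-n}$. It exists by (2).
- $F$ is the Ramond Fock space, with $\psi(u)_n^*=\psi(\bar u)_{-n}$. Its vacuum $|0\rangle$ is killed by $\psi(U)_n$ for $n>0$ and by $\psi(U_+)_0$. The vacuum has weight $\rho_R$ and conformal weight $\dim U/16$.

The inner product space $N(s)$ does not depend on $s$. The vector $v_0=1\otimes v_\lambda\otimes|0\rangle$ is singular of weight $(\mu,\ell(s))$. The operator $L_0-\ell(s)$ grades $N(s)$ by nonnegative integers, with finite-dimensional pieces.

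From now on we use the series $X=\sum_nX_nz^{-n}$. We write $X^*=\sum_nX_n^*z^n$, and $\oint X$ for the constant term. With $x'=x-x_0$, we have
$$G(u_i)_n=(s+qn)(\psi_i)_n+\Big(x'\psi_i-\sum_{t,j}t_{ij}I(t)\psi_j-\tfrac13\sum_{j,l,m}\omega_{ijlm}\psi_j\psi_l\psi_m\Big)_n.\tag{5}$$
Each of the three series in the bracket satisfies $X^*=-X$. For $n\ne0$, the part of $L_n$ that is linear in $x'$ is $-\kappa^{-1}(2s+qn)x_n$. Therefore:

> $(*)$ The relations (1) hold when their left sides act on $N(s)$ and their right sides act on $N(-\bar s)$.

In particular, $N(s)$ is unitary for imaginary $s$.

## 4. The inequality

**Proposition 3.** *Let $U_0=0$, $\sigma\ge0$ and $\operatorname{Re}s>-\sigma$. Then every singular vector of $N(s)$ is a multiple of $v_0$.*

**Notation.** Split $\psi_i=c_i+a_i$ into its creation and annihilation parts, so that $c_i=a_i^*$. Let $p=(u,n)$ run over the pairs in which $u$ belongs to a Hermitian orthonormal weight basis of $U$, of weight $\eta$, and $(\eta,n)$ is positive. Write $\psi_p=\psi(u)_n$ and $G_p=G(u)_n$. Then $F$ is the exterior algebra on the $\psi_p^*$, and $\sum_p\psi_p^*\psi_p$ is the *fermion number*. Put
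$$P(y)=\sum_{i,j}y_{ij}c_ia_j,\qquad B(y)=\tfrac12\sum_{i,j}y_{ij}a_ia_j .$$
Then $P(t)^*=P(t)$ and $2B(t)^*=\sum_{i,j} t_{ij}c_ic_j$.

For $X=I,Q,P,B$ we index modes linearly by the loop algebra $\mathfrak k[\zeta^{\pm1}]=\hat{\mathfrak n}_-\oplus\mathfrak h\oplus\hat{\mathfrak n}_+$, setting $X_{t\zeta^n}=X(t)_n$. Declare the $t\zeta^n$ orthonormal. In sums, $y$ runs over an orthonormal basis adapted to this orthogonal decomposition, and $y>0$ means $y\in\hat{\mathfrak n}_+$. Thus
$$\sum_t\oint X(t)^*Y(t)=\sum_yX_y^*Y_y .$$
Annihilators have positive weight $(\eta,n)$ and creators have negative weight. Hence $B_y=0$ unless $y>0$, and $Q_y=P_y+B_y$ for $y>0$. All sums below are finite on each vector.

*Proof.* Let $v\neq0$ be singular.

**Step 1: the leading term.** Let $\pi:N(s)\to\Pi\otimes F$ take the coefficient of $v_\lambda$. Since $(I_y+Q_y)v=0$ for $y\in\hat{\mathfrak n}_+$,
$$\pi(I_yv)=\begin{cases}0&y\in\hat{\mathfrak n}_-,\\ \lambda(y)\,\pi v&y\in\mathfrak h,\\ -(P_y+B_y)\,\pi v&y\in\hat{\mathfrak n}_+.\end{cases}\tag{6}$$
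Moreover, $\pi$ is injective on the space of vectors killed by $J(\hat{\mathfrak n}_+)$. Indeed, such a vector $v'$ satisfies
$$\pi(I_{y_1}\cdots I_{y_r}v')=(-1)^rQ_{y_r}\cdots Q_{y_1}\pi v'\qquad(y_1,\dots,y_r\in\hat{\mathfrak n}_+).$$
If $\pi v'=0$, all these expressions vanish. Since $v_\lambda$ generates $V$ under $\hat{\mathfrak n}_-$, the vector $v'$ is then orthogonal to all of $N(s)$.

**Step 2: one equation for $\pi v$.** The vector $v$ is killed by
$$K=\sum_p\psi_p^*G_p=\sum_i\oint c_i\,G(u_i).$$
We compute an operator $T$ on $\Pi\otimes F$ with $\pi Kv=T\pi v$, taking the four terms of (5) in turn.

*The linear term* contributes $\sum_p(s+qn)\psi_p^*\psi_p$.

*The boson term* contributes $S=\oint x'\sum_ic_ia_i$, because $c_i^2=0$. The operator $S$ is skew-adjoint and preserves fermion number.

*The current term* of $K$ is $-\sum_y(2B_y+P_y)^*I_y$. By (6) it contributes
$$\sum_p(\lambda,\eta)\,\psi_p^*\psi_p+\sum_{y>0}(2B_y+P_y)^*(B_y+P_y).$$

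*The cubic term* is handled by Wick's formula. For $l\ne m$ the contraction is $\{a_l,c_m\}=-\frac12\varepsilon_{lm}$. Also $\sum_{l,m}t_{lm}\varepsilon_{lm}=-4(\rho_R,t)$. So Lemma 1 and the definition of $\omega$ give
$$-\tfrac13\sum_{j,l,m}\omega_{ijlm}\psi_j\psi_l\psi_m=\psi\big((2\rho_R-\tfrac12\varepsilon)u_i\big)-\sum_{j,l,m}\omega_{ijlm}\big(\tfrac13c_jc_lc_m+c_jc_la_m+c_ja_la_m+\tfrac13a_ja_la_m\big).\tag{7}$$
Multiply on the left by $c_i$, sum over $i$ and take constant terms. The first term gives $\sum_p\big(d(\eta)-(\lambda,\eta)\big)\psi_p^*\psi_p$. The term with four creators vanishes, since its total weight would have to be zero. The term with three annihilators lowers fermion number by $2$. For the other two terms, the definition of $\omega$ and $c_i^2=0$ give
$$\begin{aligned}
-\oint\sum\omega_{ijlm}c_ic_jc_la_m&=-2\sum_{y>0}B_y^*P_y,\\
-\oint\sum\omega_{ijlm}c_ic_ja_la_m&=-4\sum_{y>0}B_y^*B_y+\sum_{i,j,n}(a_ia_j)_n^*(a_ia_j)_n .
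\end{aligned}$$

Now add the four contributions. The only terms that raise fermion number are $\pm2\sum B_y^*P_y$, and they cancel. Thus $T=T_0+T_{-2}$, where $T_{-2}$ lowers fermion number by $2$, and
$$T_0=S+\sum_p\big(s+qn+d(\eta)\big)\psi_p^*\psi_p+\sum_{y>0}P_y^*P_y+\Big[\sum_{i,j,n}(a_ia_j)_n^*(a_ia_j)_n-2\sum_{y}B_y^*B_y\Big]\tag{8}$$
preserves it.

**Step 3: positivity.** By Lemma 2(a) and Bessel's inequality, for every vector $w$ and every $n$,
$$2\sum_t\|B(t)_nw\|^2=\tfrac12\sum_t\Big\|\sum_{i,j}t_{ij}(a_ia_j)_nw\Big\|^2\le\sum_{i,j}\|(a_ia_j)_nw\|^2 .$$
So the bracket in (8) is positive semidefinite.

By Step 1, $\pi v\ne0$. Let $w\ne0$ be its component of largest fermion number $r$. Since $T\pi v=0$, we have $T_0w=0$. By (8) and Lemma 2(b),
$$0=\operatorname{Re}\langle w,T_0w\rangle\ \ge\ (\operatorname{Re}s+\sigma)\,r\,\|w\|^2 .$$
Hence $r=0$. The injectivity in Step 1 now gives $v=b\otimes v_\lambda\otimes|0\rangle$ for some $b\in\Pi$.

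Finally, take $0\ne u\in U_-$. By (5),
$$0=G(u)_1v=\sum_{n\ge1}x_nb\otimes v_\lambda\otimes\psi(u)_{1-n}|0\rangle .$$
The vectors $\psi(u)_{1-n}|0\rangle$ are linearly independent. So $x_nb=0$ for all $n\ge1$, and $b$ is a constant. ∎

**Corollary 4.** *If $|\operatorname{Re}s|<|\sigma|$, then $N(s)$ is irreducible. Hence $N(s)\cong L(\mu,\ell(s))$.*

*Proof.* Here $\sigma\neq0$, so $U_0=0$. Suppose first that $\sigma>0$. Every nonzero submodule contains a nonzero singular vector: take a vector of maximal weight in its lowest degree. By Proposition 3, every nonzero submodule of $N(s)$ or of $N(-\bar s)$ therefore contains $v_0$.

Let $M\ne0$ be a submodule of $N(s)$. By $(*)$, $M^\perp$ is a submodule of $N(-\bar s)$. It does not contain $v_0$, so it is zero. The graded pieces are finite-dimensional, so $M=N(s)$.

Now suppose that $\sigma<0$. Then $\mathfrak g\ne psl(2|2)$, since for that algebra $\sigma=(\lambda,\eta_0)+\frac12$. Keep $\lambda$ and make the other choice of $U_+$. This changes the vacuum vector of $F$, but up to parity it does not change the module $N(s)$. It replaces $\eta_0$ by $-\eta_0$ and $\rho_R$ by $\rho_R-\eta_0$. Since $(\eta_0,\eta_0)=\frac12$, it replaces $\sigma$ by $-\sigma$, and the first case applies. ∎

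## 5. Proof of the theorem

**Sufficiency.** If $\ell\ge\ell(0)$, then $\ell=\ell(s)$ with $s$ imaginary. By $(*)$, the vector $v_0$ generates a unitary highest weight module. Such a module is irreducible, so it is $L(\mu,\ell)$.

It remains to treat $\ell=\ell(s)$ with $0<s\le|\sigma|$. Fix a degree and a weight. The corresponding subspace of $L(\mu,\ell(s))$ is spanned by finitely many Poincaré–Birkhoff–Witt monomials applied to the highest weight vector, and the list of monomials does not depend on $s$. Their Gram matrix $H(s)$ is Hermitian for real $s$. Its entries are computed from the commutation relations and are polynomials in $\ell(s)$.

By Corollary 4, for $0\le s<|\sigma|$ the rank of $H(s)$ is the dimension of the corresponding subspace of $\Pi\otimes V\otimes F$. So the rank is constant. A continuous family of Hermitian matrices of constant rank on an interval has constant signature. We have just seen that $H(0)\ge0$. Hence $H(s)\ge0$ for $0\le s<|\sigma|$, and by continuity also for $s=|\sigma|$. The form on $L(\mu,\ell(s))$ is nondegenerate, so it is positive definite.

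**Necessity and the value of the bound.** Let $0\ne u\in U$ have weight $\eta_0$. We claim that in $N(s)$
$$G(\bar u)_0v_0=(s-\sigma)\,\psi(\bar u)_0v_0.\tag{9}$$
Only zero modes contribute to the left side.

If $U_0=0$, then $-\eta_0$ is the largest negative weight of $U$. So the terms of (5) containing a root current kill $v_0$, and so do the cubic terms on the right of (7). The remaining terms give the coefficient $s+d(-\eta_0)=s-\sigma$.

If $U_0\ne0$, then the left side is a multiple of $\psi(\bar u)_0v_0$, by weight and parity. The current and cubic terms of $G(\bar u)$ do not contain $\psi(\bar u)$, because $t_{ij}$ and $\omega$ are alternating. So the multiple is $s$. This proves (9).

Write any real $\ell$ as $\ell(s)$, and let $v_{\mu,\ell}$ be the highest weight vector of $L(\mu,\ell)$. The squared norm of $G(\bar u)_0v_{\mu,\ell}$ is the eigenvalue of $-G(u)_0G(\bar u)_0$ on $v_{\mu,\ell}$. We may compute it on $v_0\in N(s)$. By $(*)$ and (9), it equals
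$$(\sigma^2-s^2)\,\|\psi(\bar u)_0v_0\|^2=\kappa\,\big(\ell-\ell(\sigma)\big)\,\|\psi(\bar u)_0v_0\|^2 .$$
So unitarity forces $\ell\ge\ell(\sigma)$.

The constant $A^R(k,\mu)$ is the value of $\ell$ at which this same norm vanishes; see [KMP2, Proposition 6.6 and (6.31)]. Therefore $A^R(k,\mu)=\ell(\sigma)$. ∎

**Example.** For $psl(2|2)$ and $\lambda=r\epsilon_1$ we have $\kappa=-k$, $q=\kappa-1$ and $\sigma=\frac{r+1}2$. Then
$$\ell(\sigma)=\frac{r(r+2)+(\kappa-1)^2-(r+1)^2}{4\kappa}+\frac14=-\frac{k+1}4,$$
which is the value of $A^R$ listed in [KMP3, §5].

## References

[A] T. Arakawa, *Representation theory of superconformal algebras and the Kac–Roan–Wakimoto conjecture*, Duke Math. J. 130 (2005).

[AMOS] H. Awata, Y. Matsuo, S. Odake, J. Shiraishi, *Excited states of the Calogero–Sutherland model and singular vectors of the $W_N$ algebra*, Nucl. Phys. B 449 (1995); arXiv:hep-th/9503043.

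[K] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[KMP1] V. G. Kac, P. Möseneder Frajria, P. Papi, *Unitarity of minimal $W$-algebras and their representations I*, Comm. Math. Phys. 401 (2023); arXiv:2208.02101.

[KMP2] V. G. Kac, P. Möseneder Frajria, P. Papi, *Unitarity of minimal $W$-algebras and their representations II: Ramond sector*, arXiv:2405.19090.

[KMP3] V. G. Kac, P. Möseneder Frajria, P. Papi, *Spectral flow and application to unitarity of representations of minimal $W$-algebras*, arXiv:2508.06873.

[KMP4] V. G. Kac, P. Möseneder Frajria, P. Papi, *On unitary vertex operator algebras*, arXiv:2610.29878.

[KW] V. G. Kac, M. Wakimoto, *Quantum reduction and representation theory of superconformal algebras*, Adv. Math. 185 (2004); arXiv:math-ph/0304011.

[Li] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra 196 (1997).
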